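\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\M}{\overline{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Hurwitz-Hodge integrals in every degree]{Hurwitz-Hodge integrals in every degree and deformed root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the alternating or the symmetric group on $d$ letters. We determine the generating function for the integrals of $\lambda_g$ over the Hurwitz spaces of degree $d$ covers of $\PP$ with monodromy in $G$, for all $d$ and all ramification profiles. The case of $A_4$ is due to Bryan and Gholampour. Our formulas use the Gram matrix obtained by varying the angles between the simple roots of $S_d$. For $A_d$ the third derivatives are algebraic in the cosines of these angles, and for $A_5$ the answer is the volume of a spherical tetrahedron. For $S_d$ it is given by finitely many iterated integrals, which are elementary for $S_4$.
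\end{abstract}
\maketitle

\section{Introduction}

A Hurwitz space of covers of $\PP$ carries the Hodge classes $\lambda_i$, whose intersection theory goes back to Mumford \cite{Mum}. Their integrals are called Hurwitz-Hodge integrals. Any one of them can be evaluated by Grothendieck-Riemann-Roch \cite{Ts,Zh,LZ}, but their generating functions are known in few cases.

Bryan and Gholampour \cite{BG} treated covers of degree four with monodromy in $A_4$ or $\Z_2\times\Z_2$. They wrote the generating function for the integrals of $\lambda_g$ as a trigonometric sum over the roots of $E_6$ or $D_4$, and they left the function for $S_4$ undetermined. In this paper we solve the same problem in every degree and for all ramification profiles.

Let $G\subset S_d$. We identify a conjugacy class with the sum of its elements, so that the classes form a basis of the centre $Z_G$ of $\C[G]$. The Hurwitz-Hodge integrals of $G$ are the coefficients of a formal function $F_G$ on $Z_G$, whose third derivatives deform the product of $Z_G$ to a product $*$. We write $\Lambda_G$ for the homogeneous part of $F_G$ in which connected covers contribute the integral of $(-1)^g\lambda_g$. Precise definitions are in \S\ref{sec:notation}.

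To state the answer we deform a root system. Let
\[
W=S_{d_1}\times\dots\times S_{d_l}\subset S_d
\]
be a Young subgroup and let $\Sigma$ be its set of simple transpositions. For $I\subset\Sigma$ let $c_I$ be the class of the product of the elements of $I$. Every class of $W$ has this form. The \emph{rank} $r(c)$ of a class is $d$ minus its number of cycles, so $r(c_I)=|I|$. Put
\[
\tau=\sum_{r(c)=1}y_c\,c,\qquad x=\sum_{r(c)=2}x_c\,c,
\]
where the $y_c$ are fixed positive numbers. Thus $x$ is a combination of $3$-cycles and double transpositions, the two kinds of branching which occur in \cite{BG}. For $i\ne j$ in $\Sigma$ let $m_{ij}\in\{2,3\}$ be the order of their product, and set
\[
\theta_{ij}=\frac{\pi}{m_{ij}}+\frac{x_{c_{\{i,j\}}}}{2\sin(\pi/m_{ij})},\qquad
\Gamma_{ij}=-\cos\theta_{ij},\qquad \Gamma_{ii}=1 .
\]
At $x=0$, $\Gamma$ is the Gram matrix of the unit simple roots. Let $y_i$ be the coefficient of $i$ in $\tau$, let $\Gamma_I$ be the principal submatrix indexed by $I$, and define
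\[
K_I=\sum_{i,j\in I}y_i\,(\Gamma_I^{-1})_{ij}\,y_j .
\]
This depends only on $\mu=c_I$, and we also denote it by $K_\mu$. Let $K$ be the diagonal operator on $Z_W$ with these entries. A superscript $0$ will mean the value at $x=0$.

Finally, let $N$ be the cut-and-join matrix: $N_{\nu\mu}$ is the coefficient of $\nu$ in $\tau\mu$. We call $\mu$ and $\nu$ \emph{adjacent} if $N_{\nu\mu}\neq0$.

\begin{theorem}\label{thm:operator}
At the point $s\tau+x$ of $Z_W$, the operator $\tau*$ equals $X-\frac s2K$, where
\[
X_{\nu\mu}=N_{\nu\mu}\sqrt{\frac{K_\nu-K_\mu}{K^0_\nu-K^0_\mu}}
\]
for adjacent $\mu,\nu$, and $X_{\nu\mu}=0$ otherwise.
\end{theorem}

This operator determines everything else. For $W=S_d$ we take $y=1$, we write $x=u\sigma+v\zeta$, where $\sigma$ and $\zeta$ are the classes of $(123)$ and $(12)(34)$, and we denote the two angles by
\[
\theta=\frac\pi3+\frac u{\sqrt3},\qquad \phi=\frac\pi2+\frac v2 .
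\]

\begin{theorem}\label{thm:main}
\emph{(i)} Let $\tau$ be generic. Every partial derivative of $F_W$ of order at least three, evaluated at $x$, is a rational function of the entries of $X$ and $K$, given by \eqref{eq:flow}. Every second derivative is a linear combination of logarithms of such functions, given by Proposition~\ref{prop:two}.

\emph{(ii)} Let $d\ge5$. Then $\Lambda_{A_d}$ is a polynomial in the variables other than $u,v$. The coefficients of its third derivatives are algebraic over $\C(\cos\theta,\cos\phi)$, and are given by \eqref{eq:flow} and Lemma~\ref{lem:split}. The same holds for the contribution of connected covers alone.
\end{theorem}

Part (ii) is the theorem of \cite{BG} in arbitrary degree. Algebraic functions are needed: already for $d=5$ a third derivative has a branch point, so it is not a finite sum of tangents (Proposition~\ref{prop:five}). When odd monodromy is allowed, $\Lambda_{S_d}$ can involve arbitrarily many profiles of rank greater than two. We determine it, and all of $F_{S_d}$, in Theorem~\ref{thm:all}. The case of $S_4$ is written out in Proposition~\ref{prop:four}.

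Earlier extensions of \cite{BG} concern subgroups of $SO(3)$ and $SU(2)$, following the conjecture of \cite{BG2}; see \cite{CCIT} for cyclic groups and \cite{Hu,BM} for type $D$. In arbitrary degree, closed formulas for two totally ramified points and otherwise simple branching are in \cite{Cav}, and abelian covers are treated in \cite{CCIT,JPT}. For $S_3$ our theorem contains a trigonal series of \cite{BGP}. At $x=0$ the operator of Theorem~\ref{thm:operator} is a limit of the operator of Okounkov and Pandharipande \cite{OP}, transported to the symmetric product as in \cite{BGr}. The closed dependence on $x$ is new.

We do not separate the transitive monodromy groups inside $A_d$ or $S_d$ from one another, and we consider only targets of genus zero.

\section{Notation and Results}\label{sec:notation}

Let $c_1,\dots,c_n$ be conjugacy classes of $G\subset S_d$, with $n\ge3$. Let $\M_{c_1,\dots,c_n}(BG)$ be the space of genus zero twisted stable maps with these local monodromies. As in \cite{BG}, its degree over $\M_{0,n}$ is $|G|^{-1}$ times the number of tuples $g_i\in c_i$ with $g_1\cdots g_n=1$. Let $\E$ be the Hodge bundle of the associated degree $d$ cover, which may be disconnected. We put
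\[
\la c_1\cdots c_n\ra^G=\int_{\M_{c_1,\dots,c_n}(BG)}c(\E^\vee),\qquad
F_G(p)=\sum_{n\ge3}\frac{\la p^n\ra^G}{n!},
\]
where $p=\sum_c x_c\,c$ runs over $Z_G$. Let $(a,b)$ be $|G|^{-1}$ times the coefficient of $1$ in $ab$. The product $*$ is defined by $(a*b,c)=\partial_a\partial_b\partial_cF_G$.

Give $x_c$ the \emph{weight} $w(c)=r(c)/2-1$. By Riemann-Hurwitz, a cover with $h$ components has
\begin{equation}\label{eq:RH}
\operatorname{rk}\E=h-d+n+\sum_i w(c_i).
\end{equation}
So a family of connected covers has dimension equal to its genus exactly when the total weight is $d-4$. We define $\Lambda_G$ to be the part of $F_G|_{x_1=0}$ of weight $d-4$. For $A_4$ this is the function computed in \cite{BG}.

A tuple $(g_1,\dots,g_n)$ with product $1$ determines a component of the moduli space. Let $\eta(g_1,\dots,g_n)$ be the integral of $c(\E^\vee)$ over that component, divided by its degree over $\M_{0,n}$. This number does not depend on the ambient group, and
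\[
|G|\,F_G=\sum_{n\ge3}\frac1{n!}\sum_{g_1\cdots g_n=1}\eta(g_1,\dots,g_n)\,x_{g_1}\cdots x_{g_n}.
\]
We draw two consequences. If $W\neq1$ and $W^+=W\cap A_d$, then
\begin{equation}\label{eq:index}
F_{W^+}=2F_W\quad\text{on the span of the even classes of }W.
\end{equation}
By M\"obius inversion, the contribution of connected covers is given by
\begin{equation}\label{eq:conn}
|G|\,F_G^{\mathrm{conn}}=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\;|G\cap W_\pi|\,F_{G\cap W_\pi},
\end{equation}
where $\pi$ runs over the set partitions of the $d$ letters and $W_\pi$ is the corresponding Young subgroup.

For a Young subgroup $W$ we encode $F_W$ in its \emph{Hessian}, the operator $\HH$ on $Z_W$ with $(\HH a,b)=\partial_a\partial_bF_W$. Its entries are $\HH_{\nu\mu}=z_\nu\,\partial_\mu\partial_\nu F_W$, where $z_\nu$ is the order of a centralizer. Let $\HH_{[n]}$ be its part of weight $n/2-1$.

For $S_d$ the entries of $K$ are trigonometric.

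\begin{prop}\label{prop:K}
Let $W=S_d$, with $u$ or $v$ set to zero if the corresponding class is absent. Define $\alpha$ by $\cos2\alpha=\dfrac{1+\cos\phi}{2(\cos\theta-\cos\phi)}$. For the class with cycle lengths $\mu_1,\mu_2,\dots$,
\[
K_\mu=\frac{k_\mu}{1+(1-k_\mu)\cos\phi},\qquad
k_\mu=\sum_i\frac{\tan(\mu_i\alpha)-\mu_i\tan\alpha}{\tan2\alpha-2\tan\alpha}.
\]
\end{prop}

To describe all of $F_W$, we replace the $K_\mu$ by independent variables $U_\mu$. We define matrices $H_n(U)$ of power series centred at $U=K^0$. Let $H_0$ be diagonal with entries $-U_\mu/4$, and let $H_1$ be the matrix $X$ with $U$ in place of $K$. For $n\ge2$ the matrix $H_n$ has zero diagonal, vanishes at $K^0$, and is obtained by integrating
\begin{equation}\label{eq:rec}
\dd\bigl(\Delta^{n/2-1}(H_n)_{\nu\mu}\bigr)=\Delta^{n/2-2}\sum_{0<i<n}(4-2i)\,[H_i,\dd H_{n-i}]_{\nu\mu},
\end{equation}
where $\Delta=U_\nu-U_\mu$.

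\begin{theorem}\label{thm:all}
The matrices $H_n$ exist and are unique. The equations
\begin{equation}\label{eq:mirror}
x_\nu=\sum_{m\ge r(\nu)}\varepsilon^{m-r(\nu)}\,(H_m)_{\nu1}(U)
\end{equation}
determine $U$ as a power series in $p-\tau$ and $\varepsilon$ with constant term $K^0$. After this substitution,
\[
\sum_{n\ge0}\varepsilon^n\,\HH_{[n]}(p)=\sum_{m\ge0}\varepsilon^m H_m(U).
\]
In particular each homogeneous part of $F_W$, such as $\Lambda_{S_d}$, is expressed through finitely many $H_m$.
\end{theorem}

Here are the first two new cases. Let $5^\pm$ be the two classes of $5$-cycles in $A_5$.

\begin{prop}\label{prop:five}
Let $V$ be the volume of the spherical tetrahedron with dihedral angles $\theta_{12}=\theta_{23}=\theta_{34}=\theta$ and $\theta_{13}=\theta_{14}=\theta_{24}=\phi$. Up to terms of degree less than three,
\[
\Lambda_{A_5}=\frac2{\sqrt5}\,(x_{5^+}+x_{5^-})\,V .
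\]
In particular, with $a=\cos\theta$,
\[
\sum_{n\ge0}\la5^+\sigma^{n+2}\ra^{A_5}\frac{u^n}{n!}
=\frac{2-a^2+2a^4}{3\sqrt5\,(1-2a^2)\sqrt{1-3a^2+a^4}}=1-4u+\cdots .
\]
\end{prop}

Let $\rho$ be the class of $4$-cycles in $S_4$. Since $\Lambda_{S_4}$ has weight zero, it is a series in $u$, $v$ and $t=x_\tau x_\rho$. Its value at $t=0$ is known from \cite{BG}; see also Remark~\ref{rem:BG}.

\begin{prop}\label{prop:four}
Define $\beta(u,v,t)$, with $\beta(0)=\arctan\frac13$, by
\[
2\arcsin\frac{\cos(\theta/2)}{\cos\beta}+\arcsin\frac{\cos(\phi/2)}{\cos\beta}=\pi-\frac{t}{4\sqrt2\,\sin\beta}.
\]
Then
\[
\frac{\partial\Lambda_{S_4}}{\partial t}=\frac1{\sqrt2}\left(2\arcsin\frac{\tan\beta}{\tan(\theta/2)}+\arcsin\frac{\tan\beta}{\tan(\phi/2)}-\frac\pi2\right)+\frac t{16\sin^2\beta}.
\]
For example, $\la\tau^2\rho^2\ra=-5/4$ and $\la\tau^3\rho^3\ra=-27/4$.
\end{prop}

\subsection{Outline of the proof}
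As in \cite{BGP,BG}, we use the WDVV equations, and we insert transpositions in order to compute integrals with even monodromy. In \S\ref{sec:wdvv} a dimension count shows that the lowest weight part of $\HH$ is triangular. In \S\ref{sec:operator} we deduce from it a closed system of differential equations, and we check that the $K_I$ solve it. The only Hodge integral needed as input has genus one. Theorem~\ref{thm:all} and Theorem~\ref{thm:main}(i) are proved in \S\ref{sec:Sd}, Theorem~\ref{thm:main}(ii) in \S\ref{sec:Ad}, and the two examples in \S\ref{sec:low}.

\section{The WDVV equations}\label{sec:wdvv}

For every $G\subset S_d$ the product $*$ is associative with unit $1$. These are the WDVV and unit axioms of \cite{AGV}. They apply because $c(\E^\vee)$ is multiplicative on boundary divisors and is pulled back when a point with trivial monodromy is forgotten; compare \cite[Theorem~3.1]{BG}. Since $\partial_a\HH$ is the operator $a*$, we have
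\begin{equation}\label{eq:wdvv}
[\partial_a\HH,\partial_b\HH]=0,\qquad \HH1=p .
\end{equation}

Write $\mu\le\nu$ if $\nu$ is obtained from $\mu$ by joining cycles inside the factors of $W$.

\begin{lem}\label{lem:vanish}
If $(\HH_{[n]})_{\nu\mu}\ne0$, then $n\equiv r(\mu)+r(\nu)\pmod 2$, and some class $\kappa\ge\mu,\nu$ satisfies
\[
2r(\kappa)-r(\mu)-r(\nu)\le n .
\]
\end{lem}

\textsc{Proof:} Take a component which contributes to $\la\mu\,\nu\,c_1\cdots c_k\ra$, where $\sum w(c_i)=n/2-1$. Let $\kappa$ be the class whose cycles are the orbits of its monodromy group. By \eqref{eq:RH},
\[
\operatorname{rk}\E=k-1+\tfrac12\bigl(n+r(\mu)+r(\nu)\bigr)-r(\kappa).
\]
This integer must be at least the dimension $k-1$. \qed

\medskip
Thus $\HH_{[n]}=0$ for $n<0$, the matrix $\HH_{[0]}$ is diagonal, and $\HH_{[1]}$ is supported on adjacent pairs. In particular, the coefficient in $\HH$ of any monomial in the variables of rank other than one is a polynomial in the variables of rank one. We may therefore expand $\HH$ at the point $\tau$.

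The matrix
\[
\HH^\varepsilon=\sum_n\varepsilon^n\HH_{[n]}
\]
is obtained from $\varepsilon^2\HH$ by substituting $\varepsilon^{2w(c)}x_c$ for $x_c$. Its derivatives therefore commute, and $\HH^\varepsilon_{\nu1}=\varepsilon^{r(\nu)}x_\nu$. By the lemma the limit
\[
\HH^+_{\nu\mu}=\lim_{\varepsilon\to0}\varepsilon^{r(\mu)-r(\nu)}\HH^\varepsilon_{\nu\mu}
\]
exists, and it vanishes unless $\mu\le\nu$. The triangular matrix $\HH^+$ again satisfies \eqref{eq:wdvv}.

Since $s$ has weight $-1/2$ and $x$ has weight zero, we can write
\[
\HH(s\tau+x)=Y(x)+s\widehat X(x)-\tfrac14s^2\widehat K(x),
\]
with $\widehat K$ diagonal and $\widehat X$ supported on adjacent pairs. Let $\dd$ be the differential in $x$. The coefficients of $s^2$, $s$ and $1$ in $[\partial_s\HH,\dd\HH]=0$ give
\begin{equation}\label{eq:three}
2[\widehat K,\dd\widehat X]=[\dd\widehat K,\widehat X],\qquad
[\widehat K,\dd Y]=2[\widehat X,\dd\widehat X],\qquad
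[\widehat X,\dd Y]=0 .
\end{equation}

\begin{lem}\label{lem:initial}
We have $Y(0)=0$, $\widehat X(0)=N$, and
\[
\widehat K_\mu(0)=K^0_\mu=\sum y^2\,\frac{m^3-m}6 .
\]
The sum runs over the cycles of $\mu$; here $m$ is the length of a cycle and $y$ is the coefficient in $\tau$ of the transpositions in its factor.
\end{lem}

\textsc{Proof:} The first two claims say that $F_W$ begins in degree three and that $*$ is the usual product at the origin.

A cycle of length $m$ in $c_I$ corresponds to a string of $m-1$ consecutive elements of $I$. On this string the solution of $\Gamma^0_I\xi=(y_i)$ is
\begin{equation}\label{eq:xi0}
\xi_a=y\,a(m-a),\qquad 0<a<m .
\end{equation}
Summing $y\xi_a$ gives the formula for $K^0_\mu$.

We have $\widehat K_\mu(0)=-2z_\mu\la\mu\mu\tau\tau\ra$. By the proof of Lemma~\ref{lem:vanish}, each component of a contributing cover is totally ramified over the first two points. By parity both simple ramification points lie on one component. That component has genus one and some degree $m$, and the others are power maps.

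Such a genus one component is the same as an elliptic curve, a non-zero $m$-torsion point, and an ordering of the two simple branch points. These branch points are distinct for a general curve, as only finitely many covers have three branch points. The integral of $\lambda_1$ is therefore $2(m^2-1)/24$. If $\mu$ has $j$ cycles of length $m$ in the relevant factor, the rest of the cover has $z_\mu/(jm)$ automorphisms. The contribution to $\widehat K_\mu(0)$ is $2jm\,y^2(m^2-1)/12$, as required. \qed

\section{Computing multiplication by $\tau$}\label{sec:operator}

In this section we prove Theorem~\ref{thm:operator}. Joining cycles of lengths $a$ and $m-a$ increases $K^0$ by $y^2a(m-a)m/2>0$. The first equation of \eqref{eq:three} reads
\[
2(\widehat K_\nu-\widehat K_\mu)\,\dd\widehat X_{\nu\mu}=\widehat X_{\nu\mu}\,\dd(\widehat K_\nu-\widehat K_\mu),
\]
so $\widehat X=H_1(\widehat K)$. It remains to show that $\widehat K=K$.

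Let $D_I=\det\Gamma_I$. Define a linear form on $Z_W$ by
\[
\chi_I(a)=(D^0_I)^{-1/2}\cdot(\text{coefficient of }c_I\text{ in }a).
\]
By the definition of the angles, $\chi_{\{i,j\}}(\dd x)=2\,\dd\theta_{ij}$. Write $\widehat K_I=\widehat K_{c_I}$, and let $B$ be the part of $\widehat X$ which raises the rank.

\begin{lem}\label{lem:chi}
$\displaystyle\chi_JB=\sum_{i\in J}\sqrt{\widehat K_J-\widehat K_{J\setminus i}}\;\chi_{J\setminus i}$.
\end{lem}

\textsc{Proof:} Since $\widehat X=H_1(\widehat K)$, we may assume $x=0$. The number of transpositions cutting an $m$-cycle into lengths $\{a,m-a\}$ is $m$ if $2a\ne m$, and $m/2$ otherwise. This amounts to $m/2$ for each element $i$ of the corresponding string. A string contributes the factor $m/2^{m-1}$ to $D^0_J$. Hence
\[
(K^0_J-K^0_{J\setminus i})\,\frac{D^0_J}{D^0_{J\setminus i}}=\frac{y^2a(m-a)m}{2}\cdot\frac{m}{2a(m-a)}=\Bigl(\frac{ym}2\Bigr)^2,
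\]
which is the claim. \qed

\medskip
Fix $J\subset\Sigma$. For $U=(U_I)$ near $K^0$, define $\ell_I(U)$ for $I\subset J$ by $\ell_J=1$ and
\begin{equation}\label{eq:ell}
(U_J-U_I)\,\ell_I=-2\sum_{i\in J\setminus I}\sqrt{U_{I\cup i}-U_I}\;\ell_{I\cup i}.
\end{equation}
These functions are analytic. By descending induction $\ell_I(K^0)$ has sign $(-1)^{|J\setminus I|}$, so it is not zero.

\begin{lem}\label{lem:eigen}
For every $a\in Z_W$, at the point $\tau+x$,
\[
\partial_a\HH^+_{c_Jc_J}=\sum_{I\subset J}\frac{\ell_I(\widehat K)}{\ell_\emptyset(\widehat K)}\,\chi_I(a).
\]
\end{lem}

\textsc{Proof:} At this point $\partial_\tau\HH^+=B-\frac12\widehat K$. By Lemma~\ref{lem:chi} and \eqref{eq:ell}, the form $\ell=\sum_I\ell_I(\widehat K)\chi_I$ is a left eigenvector of this matrix, with eigenvalue $-\frac12\widehat K_J$. Since $\widehat K_J-\widehat K_I$ is invertible for $I\subsetneq J$, every such eigenvector supported on the classes $\mu\le c_J$ is a multiple of $\ell$.

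The matrix $\partial_a\HH^+$ preserves this support condition and commutes with $\partial_\tau\HH^+$. So $\ell$ is also an eigenvector of $\partial_a\HH^+$. By triangularity the eigenvalue is $\partial_a\HH^+_{c_Jc_J}$. Now evaluate on $1$ and use $(\partial_a\HH^+)1=a$. \qed

\medskip
Taking $a$ of rank two, we find that $U=\widehat K(x)$ solves the system
\begin{equation}\label{eq:ode}
\dd U_J=-8\sum_{\{i,j\}\subset J}\frac{\ell_{\{i,j\}}(U)}{\ell_\emptyset(U)}\,\dd\theta_{ij}\qquad(J\subset\Sigma),
\end{equation}
with $U(0)=K^0$. The system determines the Taylor coefficients of a solution degree by degree. Theorem~\ref{thm:operator} therefore follows from the next lemma.

\begin{lem}\label{lem:geom}
The functions $U_J=K_J$ solve \eqref{eq:ode}.
\end{lem}

\textsc{Proof:} We may take $x$ real and small. Choose unit vectors $e_i$ with Gram matrix $\Gamma$. Let $p_I$ be the vector in the span of $\{e_i\}_{i\in I}$ with $e_i\cdot p_I=y_i$ for $i\in I$. Then $p_I\cdot p_J=K_I$ whenever $I\subset J$, and hence $|p_J-p_I|^2=K_J-K_I$.

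For $i\notin I$, the vector $p_{I\cup i}-p_I$ is parallel to the component of $e_i$ orthogonal to the $e_j$, $j\in I$. That component has length $\sqrt{D_{I\cup i}/D_I}$. Therefore
\begin{equation}\label{eq:height}
y_i-e_i\cdot p_I=\sqrt{K_{I\cup i}-K_I}\,\sqrt{D_{I\cup i}/D_I}.
\end{equation}
The sign is correct because $e_i\cdot p_I\le0$ at $x=0$, by \eqref{eq:xi0}.

Write $p_J=\sum_{i\in J}\xi_ie_i$; the $\xi_i$ are positive by \eqref{eq:xi0}. We claim that
\[
\ell_I(K)=\sqrt{D_I/D_J}\,\prod_{i\in J\setminus I}\frac{-2}{\xi_i}.
\]
Indeed, by \eqref{eq:height} the recursion \eqref{eq:ell} for these numbers reduces to
\[
K_J-K_I=\sum_{i\in J}\xi_i\,(y_i-e_i\cdot p_I),
\]
and the right side is $p_J\cdot p_J-p_J\cdot p_I$. So the right side of \eqref{eq:ode} equals
\[
-2\sum_{\{i,j\}\subset J}\xi_i\xi_j\sin\theta_{ij}\,\dd\theta_{ij}=-\sum_{i,j\in J}\xi_i\,\dd\Gamma_{ij}\,\xi_j .
\]
This is $\dd K_J$, by the formula for the derivative of an inverse matrix. \qed

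\medskip
\textsc{Proof of Proposition~\ref{prop:K}:} Let $\mathbf 1$ be the vector of ones. We have
\[
\Gamma=(1+\cos\phi)\,T-\cos\phi\;\mathbf 1\mathbf 1^t,
\]
where $T$ is tridiagonal with diagonal entries $1$ and neighbouring entries $-1/(2\cos2\alpha)$. On a string of $m-1$ elements the solution of $T\xi=\mathbf 1$ is
\[
\xi_a=\frac{\cos2\alpha}{2\sin^2\alpha}\left(\frac{\cos(2a-m)\alpha}{\cos m\alpha}-1\right).
\]
Since $\sum_{a=0}^{m-1}\cos(2a-m)\alpha=\sin m\alpha\,\cot\alpha$, summation gives $\mathbf 1^tT_I^{-1}\mathbf 1=k_\mu$ for $\mu=c_I$. The proposition follows from
\[
\Gamma_IT_I^{-1}\mathbf 1=\bigl(1+(1-k_\mu)\cos\phi\bigr)\mathbf 1.\qed
\]

\section{Computing $F_{S_d}$}\label{sec:Sd}

We continue to work with an arbitrary Young subgroup $W$.

\subsection{Proof of Theorem~\ref{thm:all}}
Put $U_\mu=-4\HH^\varepsilon_{\mu\mu}$. By Lemma~\ref{lem:initial}, at $p=\tau$ we have
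\begin{equation}\label{eq:base}
\HH^\varepsilon=-\tfrac14K^0+\varepsilon N .
\end{equation}
By Lemma~\ref{lem:eigen}, the Jacobian matrix $(\partial U_\nu/\partial x_\mu)$ at $p=\tau$, $\varepsilon=0$ is triangular with non-zero diagonal. We may thus use $U-K^0$ and $\varepsilon$ as formal coordinates and write
\[
\HH^\varepsilon=\sum_n\varepsilon^nH_n(U).
\]
We show that these $H_n$ are the matrices of \S\ref{sec:notation}. By construction $H_0=-U/4$, and the other $H_n$ have zero diagonal. Their values at $K^0$ are given by \eqref{eq:base}.

The derivation $\frac12\varepsilon\partial_\varepsilon-\sum w(c)x_c\partial_c$ sends $\HH^\varepsilon$ to itself. In the new coordinates it is therefore $\frac12\varepsilon\partial_\varepsilon+E$, where $E=\sum U_\mu\,\partial/\partial U_\mu$. It follows that $EH_n=(1-n/2)H_n$. The coefficient of $\varepsilon^n$ in $[E\HH^\varepsilon,\dd\HH^\varepsilon]=0$, with $\dd$ now the differential in $U$, gives
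\[
\Delta\,\dd(H_n)_{\nu\mu}+\Bigl(\frac n2-1\Bigr)(H_n)_{\nu\mu}\,\dd\Delta=\sum_{0<i<n}(4-2i)[H_i,\dd H_{n-i}]_{\nu\mu}.
\]
This is \eqref{eq:rec}.

Two solutions differ by a constant multiple of $\Delta^{1-n/2}$. No non-zero multiple of it is a power series vanishing at $K^0$, whether or not $\Delta(K^0)=0$. This proves uniqueness, and for $n=1$ it identifies $H_1$. Finally, \eqref{eq:mirror} is the identity $\HH^\varepsilon_{\nu1}=\varepsilon^{r(\nu)}x_\nu$. \qed

\medskip
At $\varepsilon=0$ the $U_\mu$ play the role of Dubrovin's canonical coordinates \cite{Du}. Triangular systems of this kind are solved by iterated integrals in \cite{BTL}.

\subsection{The first three matrices}
For adjacent classes choose a branch $b_{\nu\mu}$ of $\sqrt{U_\nu-U_\mu}$, and define constants
\[
\gamma_{\nu\mu}=\frac{N_{\nu\mu}}{b_{\nu\mu}(K^0)},\qquad n_{\mu\nu}=\frac{N_{\mu\nu}N_{\nu\mu}}{K^0_\nu-K^0_\mu}.
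\]
Both constants are zero for classes which are not adjacent. Thus $(H_1)_{\nu\mu}=\gamma_{\nu\mu}b_{\nu\mu}$. A \emph{path} $P$ is a sequence of distinct classes in which consecutive terms are adjacent. Let $b_1,b_2,\dots$ be the functions $b$ along $P$, and let $\gamma_P$ be the product of the constants $\gamma$.

\begin{lem}\label{lem:paths}
Let $\mu\ne\nu$, and take $\sqrt\Delta=b_{\nu\mu}$ if they are adjacent. Summing over paths from $\mu$ to $\nu$ with two and three steps respectively, we have
\begin{align*}
\dd(H_2)_{\nu\mu}&=2\sum_P\gamma_P\,\dd\arctan\frac{b_1}{b_2},\\
\dd\bigl(\sqrt\Delta\,(H_3)_{\nu\mu}\bigr)&=-4\sum_P\gamma_P\,\dd\arctan\frac{b_2\sqrt\Delta}{b_1b_3}\\
&\quad+2\gamma_{\nu\mu}\sum_{\kappa\ne\mu,\nu}\Bigl(n_{\mu\kappa}\,\dd\log\frac{U_\nu-U_\kappa}\Delta-n_{\nu\kappa}\,\dd\log\frac{U_\kappa-U_\mu}\Delta\Bigr).
\end{align*}
\end{lem}

These are identities of meromorphic forms; single terms may be singular at $K^0$.

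\medskip
\textsc{Proof:} Along any path $\Delta=\sum b_i^2$, so the first formula is \eqref{eq:rec} for $n=2$. For $n=3$ the right side of \eqref{eq:rec} is $2\Delta^{-1/2}[H_1,\dd H_2]_{\nu\mu}$, which is a sum over walks with three steps. A walk through distinct classes occurs in both terms of the commutator. It gives the stated term by the identity
\[
b_3\,\dd\arctan\frac{b_1}{b_2}-b_1\,\dd\arctan\frac{b_2}{b_3}=-\sqrt\Delta\;\dd\arctan\frac{b_2\sqrt\Delta}{b_1b_3}.
\]
This is Schl\"afli's relation for a Euclidean orthoscheme. It can be checked by differentiation, using $b_1^2b_3^2+b_2^2\Delta=(b_1^2+b_2^2)(b_2^2+b_3^2)$.

Since $H_2$ has zero diagonal, the only other walks which occur are $\mu,\kappa,\mu,\nu$ and $\mu,\nu,\kappa,\nu$ with $\kappa\neq\mu,\nu$, and each occurs in one term. For the first, $\sqrt\Delta=b_3$ and $\gamma_Pb_1/b_2=-\gamma_{\nu\mu}n_{\mu\kappa}$. It contributes
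\[
-4\gamma_P\frac{b_1}{b_3}\,\dd\arctan\frac{b_2}{b_3}=2\gamma_{\nu\mu}n_{\mu\kappa}\,\dd\log\Bigl(1+\frac{b_2^2}{b_3^2}\Bigr).
\]
For the second, $\sqrt\Delta=b_1$ and $\gamma_Pb_3/b_2=\gamma_{\nu\mu}n_{\nu\kappa}$. It contributes $-2\gamma_{\nu\mu}n_{\nu\kappa}\,\dd\log(1+b_2^2/b_1^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\begin{lem}\label{lem:distinct}
For generic $\tau$ the series $K_\mu(x)$ are pairwise distinct. For $W=S_d$ this holds for every $\tau$.
\end{lem}

\textsc{Proof:} Set the variables of all double transpositions to zero. Then $K_\mu$ is a sum over the factors of $W$ of $y^2$ times the function $k$ of Proposition~\ref{prop:K}. So it is enough to see that $k$ separates the classes of one factor. For $S_2$ its values are $0$ and $1$. For larger factors $\alpha$ is a variable. The functions $\tan m\alpha$ are linearly independent, because their smallest positive poles $\pi/2m$ are distinct. \qed

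\medskip
Fix such a $\tau$. The second derivatives of $F_W$ at $x$ are $Y_{\nu\mu}/z_\nu$. They are given by Lemma~\ref{lem:paths} and the following.

\begin{prop}\label{prop:two}
For $\mu\ne\nu$ we have $Y_{\nu\mu}=(H_2)_{\nu\mu}(K)$. The diagonal entries are determined by $Y_{11}=0$ and, for adjacent $\mu,\nu$,
\[
Y_{\nu\nu}-Y_{\mu\mu}=\frac{b_{\nu\mu}\,(H_3)_{\nu\mu}}{2\gamma_{\nu\mu}}\bigg|_{U=K}.
\]
\end{prop}

\textsc{Proof:} All these series vanish at $x=0$, so we compare differentials. The second equation of \eqref{eq:three} is \eqref{eq:rec} for $n=2$ and $U=K$. With Lemma~\ref{lem:distinct} it gives the first claim. The third equation of \eqref{eq:three} then reads
\[
X_{\nu\mu}\,\dd(Y_{\nu\nu}-Y_{\mu\mu})=[H_1,\dd H_2]_{\nu\mu}\big|_{U=K},
\]
and we apply \eqref{eq:rec} for $n=3$. Finally $Y1=x$, so $Y_{11}=0$. \qed

\medskip
Each arctangent is a multiple of a logarithm, so the second derivatives have the form claimed. For the higher derivatives we use the method of \cite{OP}.

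Let $M=\partial_\tau\HH$, a matrix of formal functions on all of $Z_W$. Its restriction $X-\frac s2K$ has non-zero discriminant, as one sees from the leading term in $s$ and Lemma~\ref{lem:distinct}. Hence the powers $M^j$ with $0\le j<\dim Z_W$ are linearly independent over the fraction field, even after restriction. Since $M^j$ is $*$-multiplication by $M^j1$, the vectors $M^j1$ form a basis.

For $a\in Z_W$ write $a=\sum f_jM^j1$ by Cramer's rule, and put $P_a(M)=\sum f_jM^j$. Then
\begin{equation}\label{eq:flow}
\partial_a\HH=P_a(M),\qquad \partial_aM=\partial_\tau\bigl(P_a(M)\bigr).
\end{equation}
By induction, every derivative of $\HH$ of positive order is a polynomial in the entries of $M,\partial_\tau M,\partial_\tau^2M,\dots$ and in the inverse of $\det(1,M1,M^21,\dots)$. Now substitute $M=X-\frac s2K$ and $\partial_\tau=\partial_s$. The result is a rational function of $s$ over the field generated by the entries of $X$ and $K$. It is also a power series in $s$, so its value at $s=0$ lies in that field. \qed

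\section{Computing $\Lambda_{A_d}$}\label{sec:Ad}

Some classes of $S_d$ split in $A_d$, and we must account for them. Let $W\ne1$ and $G=W^+$. Conjugation by an odd element decomposes $Z_G$ into eigenspaces $Z^+\oplus Z^-$. The function $F_G$ is even in the variables of $Z^-$, and on $Z^+$ it is given by \eqref{eq:index}.

The space $Z^-$ has an orthogonal basis $\delta_\mu=\mu^+-\mu^-$, indexed by the classes $\mu$ of $W$ whose cycle lengths are odd and distinct in each factor. By Frobenius' description of the characters of alternating groups \cite[\S5.1]{FH}, applied to each factor,
\begin{equation}\label{eq:frob}
a\,\delta_\mu=\omega_\mu(a)\,\delta_\mu\qquad(a\in Z^+).
\end{equation}
Here $\omega_\mu$ is the central character of the irreducible representation of $W$ whose Young diagrams are self-conjugate with diagonal hook lengths $\mu$.

Call $a\in Z^+$ \emph{regular} if ordinary multiplication by $a$ on $Z^+$ has distinct eigenvalues. The algebra $Z^+$ is semisimple, so it is spanned by regular elements.

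\begin{lem}\label{lem:split}
Let $a\in Z^+$ be regular. On $Z^+$ we have
\[
\partial_a\partial_{\delta_\mu}\partial_{\delta_\nu}F_G=\widetilde\omega_\mu(a)\,(\delta_\mu,\delta_\nu),
\]
where $\widetilde\omega_\mu(a)$ is the eigenvalue of $a*$ on $Z^+$ with constant term $\omega_\mu(a)$.
\end{lem}

\textsc{Proof:} We use Tseng's theorem \cite[Theorem~4.2.1]{Ts} for the permutation representation, in the graph sum form of \cite[\S4]{LZ}. It expresses $\la a_1\cdots a_n\ra^G$ as a linear combination of contractions along trees, of the following kind. Each vertex carries the tensor $(b_1\cdots b_m,1)$. The leaves carry the $a_i$ and some copies of $1$. Each edge and leaf carries an operator which multiplies every class by a scalar depending only on its cycle type.

These operators preserve $Z^+$ and each line $\C\delta_\mu$. Suppose $a_1=\delta_\mu$, $a_2=\delta_\nu$, and the other $a_i$ lie in $Z^+$. Every branch leaving the path between the first two leaves contracts to an element of $Z^+$. By \eqref{eq:frob} the whole contraction is a multiple of $(\delta_\mu,\delta_\nu)$, so it vanishes for $\mu\ne\nu$.

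It follows that, at points of $Z^+$, each $\delta_\mu$ is an eigenvector of $b*$ for all $b\in Z^+$. By associativity the eigenvalue is a character of the algebra $(Z^+,*)$. Its value on $a$ is therefore an eigenvalue of $a*$ on $Z^+$, and the constant term is given by \eqref{eq:frob}. \qed

\medskip
\textsc{Proof of Theorem~\ref{thm:main}(ii):} For $d\ge5$ the classes $\sigma$ and $\zeta$ do not split, and all other non-trivial classes of $A_d$ have positive weight. So $\Lambda_{A_d}$ is a polynomial in the variables other than $u,v$.

A split class with $k$ cycles has $k^2\le d$, and hence $2k<d$. Four such classes have total weight at least $2(d-k)-4>d-4$, where $k$ is the largest of their numbers of cycles. Thus $\Lambda_{A_d}$ has only terms of degree zero and two in the variables of $Z^-$.

The terms of degree zero are covered by \eqref{eq:index} and part (i), since the $K_\mu$ are rational in $\cos\theta$ and $\cos\phi$. The terms of degree two are covered by Lemma~\ref{lem:split}. Indeed, $\widetilde\omega_\mu(a)$ is a simple root of the characteristic polynomial of $a*$ on $Z^+$. By part (i), the coefficients of this polynomial and all their derivatives are algebraic on the $(u,v)$-plane. Implicit differentiation gives the same for $\widetilde\omega_\mu(a)$.

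Part (i) and Lemma~\ref{lem:split} hold for all Young subgroups. The argument therefore applies to each term of \eqref{eq:conn}, which proves the statement about connected covers. \qed

\section{Degrees four and five}\label{sec:low}

\textsc{Proof of Proposition~\ref{prop:five}:} The only classes of $A_5$ of positive weight are $5^\pm$, and they have weight one. By symmetry and \eqref{eq:index},
\[
\Lambda_{A_5}=(x_{5^+}+x_{5^-})f,\qquad f=\partial_{c_\Sigma}F_{S_5}(x).
\]
Since $z_{c_\Sigma}=5$ and $D^0_\Sigma=5/16$, we have $\dd f=\frac{\sqrt5}{20}\,\chi_\Sigma(Y\,\dd x)$. By Lemma~\ref{lem:chi} and the second equation of \eqref{eq:three}, on classes of rank two
\[
\chi_\Sigma\,\dd Y=2\sum_{|I|=2}\dd L_I\;\chi_I,\qquad
L_I=\sum_{I\subsetneq J\subsetneq\Sigma}\arctan\sqrt{\frac{K_J-K_I}{K_\Sigma-K_J}} .
\]

In the notation of Lemma~\ref{lem:geom}, the tetrahedron is cut out of the unit sphere by the cone $\{q:e_i\cdot q\ge0\}$. By \eqref{eq:height}, the vector $p_\Sigma-p_I$ lies inside the two-dimensional face indexed by $I$, and the two vectors $p_\Sigma-p_J$ span the edges of that face. The triangle $p_Ip_Jp_\Sigma$ has a right angle at $p_J$, so its angle at $p_\Sigma$ is the arctangent above. Hence $L_I$ is the length of the edge of the tetrahedron with dihedral angle $\theta_I$. We obtain
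\[
\dd f=\frac1{\sqrt5}\sum_{|I|=2}(L_I-L^0_I)\,\dd\theta_I .
\]
The first claim now follows from Schl\"afli's formula $\dd V=\frac12\sum L_I\,\dd\theta_I$ \cite{Mi}.

At $v=0$ the Gram matrix gives
\[
\cos L_{12}=\cos L_{34}=a\sqrt{\frac{1-a^2}{1-2a^2}},\qquad\cos L_{23}=\frac{a^3}{1-2a^2}.
\]
The second claim follows from $f_{uu}=\frac1{3\sqrt5}\,\partial_\theta(L_{12}+L_{23}+L_{34})$. \qed

\medskip
\textsc{Proof of Proposition~\ref{prop:four}:} The values of $K^0$ on $1,\tau,\sigma,\zeta,\rho$ are $0,1,4,2,10$. The entries $N_{\tau1},N_{\sigma\tau},N_{\zeta\tau},N_{\rho\sigma},N_{\rho\zeta}$ are $1,3,2,4,2$. By Theorem~\ref{thm:all},
\[
\HH^+_{\nu\mu}=(H_{r(\nu)-r(\mu)})_{\nu\mu}(U)\big|_{\varepsilon=0}.
\]

Set $\varepsilon=0$, $x_1=0$, $x_\tau=1$ and $x_\rho=t$. By Lemma~\ref{lem:paths}, the first four equations \eqref{eq:mirror} give
\[
U_1=0,\quad U_\tau=1,\quad U_\sigma=\sin^{-2}(\theta/2),\quad U_\zeta=\sin^{-2}(\phi/2).
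\]
Put $U_\rho=\sin^{-2}\beta$. There are two paths with three steps from $1$ to $\rho$, through $\sigma$ and through $\zeta$, with $\gamma_P=2\sqrt2$ and $\sqrt2$. Along the first,
\[
\arctan\frac{b_2\sqrt\Delta}{b_1b_3}=\arcsin\frac{\cos(\theta/2)}{\cos\beta},\qquad
\arctan\frac{b_2}{b_3}=\arcsin\frac{\tan\beta}{\tan(\theta/2)}.
\]
Along the second the same holds with $\phi$ in place of $\theta$.

Since $2\arctan\sqrt5+\arctan(\sqrt5/2)=\pi$, the last equation $t=(H_3)_{\rho1}$ is the equation defining $\beta$. Since $2\arctan(1/\sqrt2)+\arctan(1/\sqrt8)=\pi/2$, the entry $(H_2)_{\rho\tau}$ is $2\sqrt2$ times the bracket in the proposition. Finally, writing $\Lambda=\Lambda_{S_4}$,
\[
4\Lambda_{tt}=\HH^+_{\rho\rho}=-\tfrac14U_\rho,\qquad
4(\Lambda_t+t\Lambda_{tt})=\HH^+_{\rho\tau}=(H_2)_{\rho\tau}.
\]
Solving for $\Lambda_t$ completes the proof. \qed

\begin{rem}\label{rem:BG}
For $S_4$, with $a=\cos\theta$ and $b=\cos\phi$, Proposition~\ref{prop:two} gives, up to additive constants,
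\begin{align*}
3F_{uu}&=\log\bigl[(1-a)^2(1+a)^3(a-b)(1-b-2a^2)^2\bigr],\\
8F_{vv}&=\log\bigl[(1-b)(1+b)^3(a-b)^2(1-b-2a^2)\bigr],\\
2\sqrt3\,F_{uv}&=\log\left|\frac{\cos(\theta+\phi/2)\,\sin\frac{\phi+\theta}2}{\cos(\theta-\phi/2)\,\sin\frac{\phi-\theta}2}\right| .
\end{align*}
By \eqref{eq:index} these recover the $E_6$ formula for $F_{A_4}(u,u,v)$. That specialization determines all of $F_{A_4}$ by \cite[Proposition~5.1]{BG}.

The group $\Z_2\times\Z_2$ is $W^+$ for $W=S_2^3$. In the three variables of \cite{BG} we find $\partial_1\partial_2F=\frac12\log\tan(L/2)$, where $L$ is the side joining the first two vertices of the spherical triangle with angles $(\pi+x_i)/2$. The half-side formula turns this into the corresponding derivative of their sum over the roots of $D_4$.
\end{rem}

\section{The relationship with orbifold Gromov-Witten theory}

Let $G\subset S_d$ act on $\C^d$ by permutations, and let $\C^*$ act by scalars with equivariant parameter $\mathsf t$. The virtual normal bundle of $\M_{0,n}(BG)$ in the space of maps to $[\C^d/G]$ is the derived pushforward of the structure sheaf of the degree $d$ cover, by the argument of \cite[\S7]{BG}. Its degree zero part has trivial rational Chern classes, and its degree one part is $\E^\vee$. Localization and \eqref{eq:RH} give
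\[
\la c_1\cdots c_n\ra^{[\C^d/G]}=\mathsf t^{\,3-d+\sum w(c_i)}\,\la c_1\cdots c_n\ra^G .
\]
Theorems~\ref{thm:operator} and~\ref{thm:all} therefore describe the equivariant quantum cohomology of the symmetric product $[\C^d/S_d]$. Removing the trivial summand from $\C^d$ multiplies the right side by $\mathsf t$. So $\Lambda_{A_d}$ is the part independent of $\mathsf t$ of the genus zero potential, in twisted insertions, of the Calabi-Yau orbifold $[\C^{d-1}/A_d]$.

\begin{thebibliography}{99}
\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, Gromov-Witten theory of Deligne-Mumford stacks, \emph{Amer. J. Math.} 130 (2008).
\bibitem{BTL} T.~Bridgeland and V.~Toledano Laredo, Stability conditions and Stokes factors, \emph{Invent. Math.} 187 (2012).
\bibitem{BM} A.~Brini and J.~Ma, Integral and higher-genus quantum McKay correspondence in type D, arXiv:2610.22359.
\bibitem{BG} J.~Bryan and A.~Gholampour, Hurwitz-Hodge integrals, the $E_6$ and $D_4$ root systems, and the Crepant Resolution Conjecture, \emph{Adv. Math.} 221 (2009). Numbering as in arXiv:0708.4244.
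\bibitem{BG2} J.~Bryan and A.~Gholampour, The quantum McKay correspondence for polyhedral singularities, \emph{Invent. Math.} 178 (2009).
\bibitem{BGr} J.~Bryan and T.~Graber, The crepant resolution conjecture, \emph{Proc. Sympos. Pure Math.} 80, Part 1 (2009).
\bibitem{BGP} J.~Bryan, T.~Graber and R.~Pandharipande, The orbifold quantum cohomology of $\C^2/\Z_3$ and Hurwitz-Hodge integrals, \emph{J. Algebraic Geom.} 17 (2008).
\bibitem{Cav} R.~Cavalieri, Generating functions for Hurwitz-Hodge integrals, \emph{Adv. Math.} 218 (2008).
\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, Computing genus-zero twisted Gromov-Witten invariants, \emph{Duke Math. J.} 147 (2009).
\bibitem{Du} B.~Dubrovin, Geometry of 2D topological field theories, \emph{Lecture Notes in Math.} 1620 (1996).
\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Springer, 1991.
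\bibitem{Hu} X.~Hu, The quantum McKay correspondence for singularities of type D, \emph{Adv. Math.} 247 (2013).
\bibitem{JPT} P.~Johnson, R.~Pandharipande and H.-H.~Tseng, Abelian Hurwitz-Hodge integrals, \emph{Michigan Math. J.} 60 (2011).
\bibitem{LZ} Z.~Lan and Z.~Zong, Twisted equivariant Gromov-Witten theory of the classifying space of a finite group, arXiv:2309.01473.
\bibitem{Mi} J.~Milnor, The Schl\"afli differential equality, in \emph{Collected papers}, Vol.~1, Publish or Perish, 1994.
\bibitem{Mum} D.~Mumford, Towards an enumerative geometry of the moduli space of curves, in \emph{Arithmetic and geometry II}, Birkh\"auser, 1983.
\bibitem{OP} A.~Okounkov and R.~Pandharipande, Quantum cohomology of the Hilbert scheme of points in the plane, \emph{Invent. Math.} 179 (2010).
\bibitem{Ts} H.-H.~Tseng, Orbifold quantum Riemann-Roch, Lefschetz and Serre, \emph{Geom. Topol.} 14 (2010).
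\bibitem{Zh} J.~Zhou, On computations of Hurwitz-Hodge integrals, arXiv:0710.1679.
\end{thebibliography}

\end{document}
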